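\documentclass[11pt, reqno]{amsart}

\usepackage[hmargin=3.5cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\|#1\|}

\title{Non-density of stable hypersurfaces via magnetic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cardona and Gironella that stable hypersurfaces are not $C^3$-dense in any isotopy class of hypersurfaces of a symplectic manifold of dimension at least eight. The obstruction is an explicit magnetic flow on a surface of genus two, and no surgery, classification of Anosov flows or $h$-principle is needed. The same proof covers dimension six and the $C^2$-topology.
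\end{abstract}

\maketitle

\section{Introduction}

A hypersurface $M$ of a symplectic manifold $(W,\Omega)$ carries the closed two-form $\omega=\Omega|_M$, whose kernel is the line field tangent to the characteristic foliation. One calls $M$ \emph{stable} if some one-form $\lambda$ on $M$ is nowhere zero on $\ker\omega$ and satisfies $\ker\omega\subset\ker d\lambda$. This weakening of the contact type condition is due to Hofer and Zehnder \cite{HZ}, and its topology was developed by Cieliebak and Volkov \cite{CV}.

Stability is not an open condition \cite{CFP,C}, and it fails for whole intervals of Anosov energy levels in some twisted cotangent bundles \cite{CFP2,MP}. Cardona and Gironella \cite[Theorem 1]{CG} showed that it is never a dense condition in high dimensions: if $\dim W\geq 8$, every hypersurface is isotopic to a $C^0$-close one that is not a $C^3$-limit of stable hypersurfaces. (For convex hypersurfaces in contact manifolds, see the parallel results of \cite{Ch,CH}.) Our purpose is to prove their theorem in a simpler way. The argument gives the following stronger statement.

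\begin{theorem}\label{thm:main}
Let $M$ be an embedded hypersurface in a symplectic manifold $(W,\Omega)$ of dimension $2n\geq 6$. There is an isotopy of $W$, supported in an arbitrarily small ball and hence $C^0$-small, that takes $M$ to a hypersurface $\widetilde M$ such that no hypersurface sufficiently $C^2$-close to $\widetilde M$ is stable.
\end{theorem}

Neither $M$ nor $W$ has to be closed. The six-dimensional case and the $C^2$-topology were both left open in \cite{CG}. The second theorem of that paper, on non-degenerate stable Hamiltonian structures, is independent and is not discussed here.

We keep the guiding idea of \cite{CG}, which is to place a non-stable three-dimensional Anosov flow in the characteristic foliation as a normally hyperbolic invariant manifold. There, the flow is a non $\R$-covered Anosov flow on a homology sphere. It is built by Dehn--Goodman--Fried surgery, and its non-stability comes from structural stability and the structure theory of three-dimensional Anosov flows. It is then embedded by Gromov's $h$-principle and a removal of double points, and made normally hyperbolic by a Moser argument.

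We use instead an energy level of an exact magnetic flow on a surface $\Sigma$. It has two null-homologous closed orbits whose actions have opposite signs, and a monotone quadratic form shows that it robustly has no first integrals. Stokes' theorem then rules out stability. Since this flow lives in $T^*\Sigma$, any smooth embedding $\Sigma\subset\R^3$ places it in $T^*\R^3=\R^6$, and a repelling potential makes it normally hyperbolic. The only substantial result from dynamics that we quote is the persistence of normally hyperbolic manifolds, which is also used in \cite{CG}.

The three-dimensional ingredients are not new. G.~and M.~Paternain \cite{PP} found Anosov energy levels below the strict Ma\~n\'e critical value on a surface of genus two, and such magnetic levels are not of contact type by Contreras, Macarini and Paternain \cite{CMP}. Our flow is a variant of that example, chosen so that everything can be checked by hand. Null-homologous orbits with actions of opposite signs are a classical obstruction to contact type; see for instance the introduction of \cite{CEP}. Monotone quadratic forms are a standard test for hyperbolicity \cite{Le}, applied to magnetic flows in \cite{Wo}. What we add is the observation that such an example can replace the one in \cite{CG}, together with the explicit embedding that this allows.

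\medskip

\textbf{Organization of this paper.} Section \ref{s:pre} fixes conventions and states the classical results that we quote. Section \ref{s:proof} constructs the magnetic flow, places it in a disk in $\R^{2n}$, and deduces Theorem \ref{thm:main}.

\section{Preliminaries}\label{s:pre}

\subsection{Stable hypersurfaces and robustly non-stable disks}

All objects are smooth unless we say otherwise. A hypersurface is \emph{$C^2$-close} to $M$ if it is the image of an embedding of $M$ that is $C^2$-close to the inclusion. We only use closeness on one compact set, so the choice between the weak and the strong topology plays no role.

A one-form $\lambda$ as in the introduction is said to \emph{stabilize} $\omega$. For a nowhere zero vector field $Z$ spanning $\ker\omega$, this means that
\begin{equation}\label{eq:stable}
\lambda(Z)\neq 0 \quad\text{everywhere},\qquad \iota_Zd\lambda=0 .
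\end{equation}
We identify $\R^{2n}$ with $T^*\R^n$, with Liouville form $\Theta$ and symplectic form $\Omega_0=d\Theta$. Hamiltonian vector fields are defined by $\iota_{X_H}\Omega_0=-dH$, and likewise in other cotangent bundles.

\begin{defi}
An embedded closed $(2n-1)$-disk $D\subset\R^{2n}$ is \emph{robustly non-stable} if, for every embedding $e\colon D\to\R^{2n}$ sufficiently $C^2$-close to the inclusion, no one-form stabilizes $e^*\Omega_0$.
\end{defi}

\subsection{Inputs from dynamics and topology}

We need the persistence theorem for $2$-normally hyperbolic manifolds in the following form.

\begin{theorem}[\cite{Fe}, {\cite[Theorem 4.1]{HPS}}]\label{thm:NH}
Let $N$ be a closed manifold and $O$ a neighborhood of $N=N\times\{0\}$ in $N\times\R^m$. Let $Z$ be a vector field on $O$ tangent to $N$, with flow $\Phi_t$. Assume that there are a continuous invariant splitting $TO|_N=TN\oplus E^+\oplus E^-$ and constants $C>2\mu>0$ such that, for $t\geq0$,
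\[
\norm{D\Phi_{\pm t}|_{TN}}\leq e^{\mu t},\qquad
\norm{D\Phi_{-t}|_{E^+}}\leq e^{-Ct},\qquad
\norm{D\Phi_{t}|_{E^-}}\leq e^{-Ct}.
\]
Then, given $\varepsilon>0$, every smooth vector field sufficiently $C^1$-close to $Z$ is tangent to the graph of a $C^2$ map $s\colon N\to\R^m$ with $\norm{s}_{C^1}<\varepsilon$.
\end{theorem}

Note that $s$ is only claimed to be small in the $C^1$-norm. It is of class $C^2$ because the perturbed field is smooth and $2$-normal hyperbolicity is a $C^1$-open condition.

We also use the disk theorem.

\begin{theorem}[{\cite[Chapter 8, Theorem 3.1]{Hi}}]\label{thm:disk}
Let $B$ be a connected manifold without boundary. Any two embedded closed disks in $B$ of the same dimension, smaller than $\dim B$, are carried one onto the other by a compactly supported isotopy of $B$.
\end{theorem}

Finally, we recall two facts on hyperbolic surfaces \cite[Chapters 3 and 4]{Bu}. For every $\ell>0$ there is a closed oriented hyperbolic surface of genus two with a separating simple closed geodesic $\gamma$ of length $\ell$. By the collar theorem, $\gamma=\{r=0\}$ has a neighborhood isometric to
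\begin{equation}\label{eq:collar}
\big((-L,L)\times\R/\ell\Z,\ dr^2+\cosh^2\! r\,d\tau^2\big),\qquad \sinh L\,\sinh(\ell/2)=1 .
\end{equation}
In particular, $L$ can be made as large as we wish.

\section{Non-density of stable hypersurfaces}\label{s:proof}

The obstruction is constructed in Proposition \ref{prop:mag}. Proposition \ref{prop:disk} turns it into a robustly non-stable disk, which Theorem \ref{thm:disk} then inserts in any hypersurface.

\subsection{A magnetic flow with closed orbits of opposite actions}

Take a surface $\Sigma$ as above, with $L$ so large that there is a compactly supported function $h\colon(-L,L)\to\R$ satisfying
\[
h=2 \text{ near } 0,\qquad |h'|\leq\tfrac14,\qquad |h''|\leq\tfrac14 .
\]
Let $a$ be the one-form $h(r)\,d\tau$ on the collar \eqref{eq:collar}, extended by zero to $\Sigma$. Consider the closed connected three-manifold
\[
N=\{(q,p)\in T^*\Sigma \;:\; |p-a_q|=1\}.
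\]
Let $\theta$ be the restriction to $N$ of the Liouville form, and $F$ the restriction of the Hamiltonian vector field of $\frac12|p-a|^2$. The form $d\theta$ is nowhere zero and its kernel is spanned by $F$. We write $\varphi_t$ for the flow of $F$.

\begin{prop}\label{prop:mag}
Let $F'$ be a $C^1$ vector field on $N$ sufficiently $C^1$-close to $F$, and $\theta'$ a continuous one-form sufficiently $C^0$-close to $\theta$. Then:
\begin{enumerate}
\item every $C^1$ first integral of $F'$ is constant;
\item $F'$ has closed orbits $\gamma'_+$ and $\gamma'_-$, both zero in $H_1(N;\R)$, such that $\int_{\gamma'_+}\theta'>0>\int_{\gamma'_-}\theta'$.
\end{enumerate}
\end{prop}

\begin{proof}
Identify $N$ with the unit tangent bundle $\pi\colon S\Sigma\to\Sigma$ by $p=a+\langle v,\cdot\rangle$. Then $\theta=\alpha+\pi^*a$, where $\alpha$ is the canonical contact form. Let $X$ be the geodesic vector field, $V$ the generator of the rotation of the fibers, and $Y=[V,X]$. This is the usual frame of $S\Sigma$: at a point $v$, the vectors $X,Y$ project to the positive orthonormal basis starting with $v$. In curvature $-1$ it satisfies
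\[
[V,Y]=-X,\qquad [X,Y]=-V,\qquad \iota_Xd\alpha=0,\qquad d\alpha(V,Y)=1 .
\]
Write $da=-b\cdot\mathrm{area}$, and regard $b$ also as a function on $N$. Then $\pi^*da(X,Y)=-b$, so $X+bV$ lies in $\ker d\theta$. Both $X+bV$ and $F$ project to $v$ at the point $v$, hence
\[
F=X+bV .
\]
We have $b=-h'(r)/\cosh r$ on the collar, oriented by $dr\wedge d\tau$, and $b=0$ elsewhere. Thus $|b|\leq\frac14$ and $|Yb|\leq|h''|+|h'|\leq\frac12$. The bracket relations give
\[
[F,V]=-Y,\qquad [F,Y]=-bF-\kappa V,\qquad\text{where } \kappa=1-b^2+Yb>0 .
\]

Define a quadratic form on $T^*N$ by $Q(\eta)=\eta(V)\,\eta(Y)$. Let $\eta$ be a non-zero covector with $\eta(F)=0$, and put $\eta_t=\varphi_t^*\eta$. Then $\eta_t(F)=0$, and $\frac{d}{dt}\eta_t(U)=-\eta_t([F,U])$ for every vector field $U$. Therefore
\begin{equation}\label{eq:mono}
\frac{d}{dt}\,Q(\eta_t)=\eta_t(Y)^2+\kappa\,\eta_t(V)^2>0 .
\end{equation}
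Both items follow from this inequality.

\medskip

(1) By \eqref{eq:mono}, we have $Q(\varphi_1^*\eta)>Q(\eta)$ on the compact set of unit covectors annihilating $F$. If $F'$ is $C^1$-close to $F$, its flow $\varphi'_t$ is $C^1$-close to $\varphi_t$ at time one. Hence $Q({\varphi'_1}^*\eta)>Q(\eta)$ for every non-zero $\eta$ annihilating $F'$.

Let $u$ be a $C^1$ first integral of $F'$, and consider the continuous function $\rho(z)=Q(du_z)$ on $N$. Since $du(F')=0$ and ${\varphi'_1}^*du=du$, we get
\begin{equation}\label{eq:rho}
\rho(\varphi'_{-1}(z))>\rho(z)\qquad\text{whenever } du_z\neq0 .
\end{equation}
If $z$ is a maximum point of $\rho$, then \eqref{eq:rho} forces $du_z=0$, so $\max\rho=0$. If $\varphi'_{-1}(z)$ is a minimum point, then again $du_z=0$. By invariance $du$ vanishes at $\varphi'_{-1}(z)$ too, so $\min\rho=0$. Thus $\rho\equiv0$, and \eqref{eq:rho} gives $du\equiv0$.

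\medskip

(2) Near $\gamma$ we have $b=0$ and $a=2\,d\tau$. The two orientations of $\gamma$ therefore lift to closed orbits $\gamma_\pm$ of $F$, of period $\ell$, with
\[
\int_{\gamma_+}\theta=\ell+2\ell>0,\qquad \int_{\gamma_-}\theta=\ell-2\ell<0 .
\]
The Euler class of $S\Sigma$ is non-zero, so $\pi_*\colon H_1(N;\R)\to H_1(\Sigma;\R)$ is an isomorphism by the Gysin sequence. As $\gamma$ separates $\Sigma$, both orbits are zero in $H_1(N;\R)$.

By \eqref{eq:mono}, $\varphi_\ell^*$ fixes no non-zero covector annihilating $F$. Hence $1$ is not an eigenvalue of the linearized return map of $\gamma_\pm$. By the implicit function theorem, $F'$ has closed orbits $\gamma'_\pm$ that are $C^1$-close to $\gamma_\pm$. They are homotopic to $\gamma_\pm$, and $\int_{\gamma'_\pm}\theta'$ is close to $\int_{\gamma_\pm}\theta$.
\end{proof}

\subsection{A robustly non-stable disk}

\begin{prop}\label{prop:disk}
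For every $n\geq3$ there is a robustly non-stable disk in $\R^{2n}$.
\end{prop}

\begin{proof}
\emph{Step 1: adding normal directions.} Let $k=n-2$. Choose $\mu>0$ with $\norm{D\varphi_t}\leq e^{\mu|t|}$ for all $t$, and fix $C>2\mu$. On $T^*\Sigma\times T^*\R^k$, with coordinates $(x,y)$ on the second factor, consider
\[
H=\tfrac12|p-a|^2+\tfrac12\big(|y|^2-C^2|x|^2\big).
\]
Its flow is the product of the magnetic flow and the linear flow $\dot x=y$, $\dot y=C^2x$. We identify a neighborhood of $N=N\times\{0\}$ in the level $\{H=\frac12\}$ with a neighborhood $O$ of $N$ in $N\times\R^{2k}$ by setting
\[
p=a+\sqrt{1+C^2|x|^2-|y|^2}\;\langle v,\cdot\rangle .
\]
Let $Z$ be the Hamiltonian vector field of $H$ on $O$, so that $Z|_N=F$. The square root has zero differential at $x=y=0$. Along $N$, the linearized flow of $Z$ is thus the direct sum of $D\varphi_t$ and the linear flow. The latter multiplies the subspace $E^\pm=\{y=\pm Cx\}$ by $e^{\pm Ct}$, so $Z$ satisfies the hypotheses of Theorem \ref{thm:NH}.

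\medskip

\emph{Step 2: the disk.} Embed $\Sigma$ smoothly in $\R^3\subset\R^n$; the embedding need not respect the metric. The normal bundle is trivial, so after rescaling we can identify $\Sigma\times\R^k$ with an open subset of the unit ball $\{|w|<1\}\subset\R^n$. This identifies $T^*\Sigma\times T^*\R^k$ with an open subset of $T^*\R^n=\{(w,\xi)\}$ and matches the Liouville forms. Using a partition of unity, choose a one-form $A$ on $\R^n$ and a fiberwise positive definite quadratic form $G$ on $T^*\R^n$ such that, over a neighborhood of $\Sigma\times\{0\}$,
\[
A=a,\qquad G(p,y)=\frac{1-|w|^2}{1+C^2|x|^2}\,\big(|p|^2+|y|^2\big).
\]
Define
\[
S=\{(w,\xi)\in T^*\R^n \;:\; G_w(\xi-A_w)+|w|^2=1\}.
\]
Over that neighborhood the equation of $S$ reads $|p-a|^2+|y|^2=1+C^2|x|^2$, that is, $H=\frac12$. On the other hand, viewing $G_w$ as a matrix, the diffeomorphism $(w,\xi)\mapsto(w,G_w^{1/2}(\xi-A_w))$ of $\R^{2n}$ takes $S$ onto the round unit sphere. Removing from this sphere a small open cap away from $N$, we obtain a closed disk $D\subset S$ with $N$ in its interior. After shrinking $O$, we may assume that $O\subset D$.

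\medskip

\emph{Step 3: robust non-stability.} Let $e\colon D\to\R^{2n}$ be $C^2$-close to the inclusion. Then $\omega=e^*\Omega_0$ is $C^1$-close to $\Omega_0|_D$. Hence on $O$ its kernel is spanned by a smooth vector field $Z'$ that is $C^1$-close to $Z$. By Theorem \ref{thm:NH}, $Z'$ is tangent to the image of a $C^2$ embedding
\[
f\colon N\to O,\qquad f(z)=(z,s(z)),
\]
with $s$ small in the $C^1$-norm. Define $F'$ and $\theta'$ on $N$ by
\[
Df(F')=Z'\circ f,\qquad \theta'=(e\circ f)^*\Theta .
\]
The field $F'$ is the $N$-component of $Z'\circ f$, so it is $C^1$-close to $F$. The forms $\theta'$ and $d\theta'=f^*\omega$ are of class $C^1$, and they are $C^0$-close to $\theta$ and $d\theta$. In particular, Proposition \ref{prop:mag} applies, and $d\theta'$ is nowhere zero with kernel spanned by $F'$.

Suppose that $\lambda$ stabilizes $\omega$, and put $\lambda'=f^*\lambda$. By \eqref{eq:stable}, the function $\lambda'(F')$ has no zeros, and the closed $C^1$ two-form $d\lambda'=f^*d\lambda$ has $F'$ in its kernel. Since $N$ has dimension three,
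\[
d\lambda'=u\,d\theta'
\]
for some $C^1$ function $u$. Differentiating gives $du\wedge d\theta'=0$, and contracting with $F'$ gives $du(F')=0$. By Proposition \ref{prop:mag}(1), $u$ is a constant $c$. The form $\lambda'-c\,\theta'$ is then closed, so it integrates to zero over the null-homologous orbits of Proposition \ref{prop:mag}(2):
\[
\int_{\gamma'_+}\lambda'=c\int_{\gamma'_+}\theta',\qquad
\int_{\gamma'_-}\lambda'=c\int_{\gamma'_-}\theta' .
\]
The two left-hand sides have positive product, because $\lambda'(F')$ has constant sign on the connected manifold $N$. The product of the two right-hand sides is at most zero. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $B\subset W$ be an arbitrarily small open Darboux ball centered at a point of $M$, identified with a ball around the origin of $\R^{2n}$. Choose an embedded closed $(2n-1)$-disk $D_0\subset M\cap B$, and let $D$ be the disk of Proposition \ref{prop:disk}. For small $\varepsilon>0$ we have $\varepsilon D\subset B$. A dilation multiplies $\Omega_0$ by a constant, so $\varepsilon D$ is also robustly non-stable.

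By Theorem \ref{thm:disk}, there is a compactly supported isotopy $\Psi_t$ of $B$ with $\Psi_1(D_0)=\varepsilon D$. Extend it by the identity to $W$, and set $\widetilde M=\Psi_1(M)$. The isotopy moves points by at most the diameter of $B$, and $\widetilde M$ contains $\varepsilon D$.

An embedding $e\colon\widetilde M\to W$ that is $C^2$-close to the inclusion restricts to an embedding $\varepsilon D\to B$ with the same property. A one-form stabilizing $e^*\Omega$ would restrict to one stabilizing $e^*\Omega_0$ on $\varepsilon D$, and there is none. Hence $e(\widetilde M)$ is not stable. \hfill\qedsymbol

\begin{Remark}
The proof in \cite{CG} needs $C^3$-closeness because it recovers the perturbed flow on $N$ from the two-form $f^*\omega$, which involves a derivative of $f$. In Step 3 the field $F'$ is read off from $Z'\circ f$, which involves no such derivative, and the forms only have to be $C^0$-close. This is why $C^2$-closeness is enough here.
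\end{Remark}

\begin{Remark}
The argument does not reach dimension four. There $N$ would be a whole component of the hypersurface, so it could not lie in a disk. Moreover, by a theorem of Beiner \cite{Be}, no closed hypersurface of $\R^4$ has an oriented Anosov characteristic flow.
\end{Remark}

\end{document}
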